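\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Per}{\operatorname{Per}}

\title[Necessary and sufficient conditions for asymptotic covariances]{Necessary and sufficient conditions for asymptotic covariances of weakly stationary random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a measurable, weakly stationary random field on $\R^d$ with covariance function $K$. Maini found the limit of the normalized covariance of $\int_{tD}A_xdx$ and $\int_{tL}A_xdx$ when $w_t=\int_{|z|\le t}K(z)dz$ is regularly varying with index $\alpha>-1$, provided that either $K$ is radial and $D,L$ have finite perimeter, or $D,L$ are concentric balls.

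We give necessary and sufficient conditions. For arbitrary $K$, a non-trivial limit exists on the class of all compact sets if and only if the spectral measure is regularly varying at the origin and gives every small ball at most a constant times the mass of the ball of the same radius at the origin. For radial $K$ we prove a similar characterization for sets of finite fractional perimeter. For radial $K$ and sets of finite perimeter, regular variation at the origin alone suffices when $\alpha$ exceeds $-1$, $-1/3$ or $0$, according as $d=1$, $d=2$ or $d\ge3$; the last two thresholds are shown to be sharp.

Under Maini's hypothesis on a radial $K$, we remove all regularity assumptions on $D,L$ when $d\ge3$ and $\alpha>0$, and we find the limit when $\alpha\le-1$. We apply the results to Berry's random wave model.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and let $A=(A_x)_{x\in\R^d}$ be a real, \textbf{measurable}, \textbf{weakly stationary} random field with \textbf{covariance function} $K$. For bounded Borel sets $D,L$ and $t>0$, put
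\[
C_t(D,L):={\rm Cov}\left(\int_{tD}A_xdx,\int_{tL}A_ydy\right)=\int_{tD}\int_{tL}K(x-y)\,dxdy;
\]
see \cite[Section 2.1]{M} for the well-posedness. We say that $A$ \textbf{has asymptotic covariances} on a class $\D$ of compact sets if, for some normalization $r_t>0$, the limits
\begin{equation}\label{problem}
\lim_{t\to\infty}\frac{C_t(D,L)}{r_t^2},\qquad D,L\in\D,
\end{equation}
exist, are finite and are not all zero. These limits are the covariances in multi-dimensional limit theorems for integrals of $A$. Maini \cite{M} asked for minimal assumptions on $K$ and $\D$ under which they can be computed. Our aim is to find conditions that are necessary as well as sufficient.

\subsection{Existing literature and motivating examples}
Let $w_t:=\int_{|z|\le t}K(z)dz$ be the \textbf{integral covariance function}. The main result of \cite{M} states that if $w$ is regularly varying with index $\alpha\in(-1,d]$, then $A$ has asymptotic covariances, with $r_t^2=t^dw_t$, in two situations:
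\begin{itemize}
\item $K$ is radial and $\D$ consists of the compact sets of finite perimeter;
\item $K$ is arbitrary and $\D$ consists of the balls with a given center.
\end{itemize}

The hypothesis on $w$ is not necessary. For $K(z)=e^{-|z|^2}+J_0(|z|)$ in the plane, $w$ changes sign infinitely often, yet we shall see that the limits \eqref{problem} exist for all sets of finite perimeter. On the other hand, the same field has no asymptotic covariances on the class of all compact sets. So the right condition depends on $\D$.

The other results closest to ours fall into three groups.
\begin{itemize}
\item \emph{Spectral methods.} Rescaled spectral measures go back to Dobrushin and Major \cite{DM}. For balls and intervals, the link between the variance and the spectral mass near the origin is classical; see \cite{LO,DU,BH}. Gass \cite{Gass} gives spectral variance bounds for windows whose squared Fourier transform has an integrable, radially decreasing majorant.
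\item \emph{Hyperuniform random measures.} Covariances of surface order are computed in \cite{SWY,KY} under a moment condition on the correlations, and Jalowy and Stange \cite{JS} go beyond that condition for boxes. Non-smooth sets are treated by Lin \cite{Lin} for determinantal processes. Antezana, Levi, Marzo and Ortega-Cerd\`a \cite{ALMO} treat sets of finite perimeter for isotropic point processes with a bounded continuous spectral density that behaves like a power at the origin; they also discuss rougher sets.
\item \emph{Fourier decay.} Spherical averages of $|\widehat{\one_D}|^2$ are studied in \cite{BHI} and in the recent paper \cite{IMM}, which also considers sets of finite perimeter. We claim no priority for the estimate \eqref{ST} below or for its sharpness.
\end{itemize}
We know of no earlier characterization of the existence of \eqref{problem} on a class of irregular sets.

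\subsection{Main results}
We write $B(\xi,r)$ for closed balls, $B_r=B(0,r)$, $\omega_{d-1}$ for the area of $S^{d-1}$ (with $\omega_0=2$), and $\widehat f(\xi)=\int e^{i\xi\cdot x}f(x)dx$. For a Borel set $D$, let
\[
P_0(D)=\Vol(D),\qquad P_s(D)=\int_D\int_{\R^d\setminus D}\frac{dxdy}{|x-y|^{d+s}}\quad(0<s<1),\qquad P_1(D)=\Per(D),
\]
where $\Per$ is the distributional perimeter. Set
\[
\D_s:=\{D\subseteq\R^d \text{ compact}: P_s(D)<\infty\}.
\]
Thus $\D_0$ is the class of \textbf{all compact sets}, $\D_1$ is the class used in \cite{M}, and $\D_1\subseteq\D_s\subseteq\D_0$.

Since $K$ is measurable and positive definite, there is a finite symmetric measure $G$, the \textbf{spectral measure}, such that $K(z)=\int e^{i\lambda\cdot z}G(d\lambda)$ for almost every $z$. We always assume $G\ne0$. Put
\[
m_t:=G(B_{1/t}),\qquad G_t(E):=\frac{G(E/t)}{m_t}.
\]
We use two conditions, both of which include the requirement that $m_t>0$ for all $t$. The first is \textbf{regular variation at the origin}, with a parameter $\alpha\le d$:
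\begin{equation}\tag{R$_\alpha$}
G_t\to G_\infty\text{ vaguely on $\R^d$ as }t\to\infty,\quad\text{where }G_\infty(B_a)=a^{d-\alpha}\text{ for all }a>0.
\end{equation}
It implies that $m$ is regularly varying with index $\alpha-d$. For radial $K$ it is equivalent to this, and then
\begin{equation}\label{Ginf}
G_\infty(d\xi)=\frac{d-\alpha}{\omega_{d-1}}|\xi|^{-\alpha}d\xi\quad(\alpha<d),\qquad G_\infty=\delta_0\quad(\alpha=d).
\end{equation}
The second is a \textbf{non-concentration} condition, with a parameter $s\in[0,1]$:
\begin{equation}\tag{U$_s$}
\limsup_{t\to\infty}\ \sup_{\xi\in\R^d}\ \frac{G_t(B(\xi,1))}{(1+|\xi|)^s}<\infty.
\end{equation}
For $s=0$ it says that $\sup_\lambda G(B(\lambda,\varepsilon))=O(G(B_\varepsilon))$ as $\varepsilon\to0$.

\begin{theorem}\label{main}
Assume that we are in one of the following cases.

\textbf{Case 1.} $s=0$, with $d\ge1$ and $K$ arbitrary.

\textbf{Case 2.} $K$ is radial, $0<s<1$ and $s\le(d-1)/2$.

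\noindent Then $A$ has asymptotic covariances on $\D_s$ \textbf{if and only if} {\rm(U$_s$)} holds and {\rm(R$_\alpha$)} holds for some $\alpha$. When this happens, $\alpha\ge-s$ and, for all $D,L\in\D_s$,
\begin{equation}\label{limit}
\lim_{t\to\infty}\frac{C_t(D,L)}{t^{2d}m_t}=\int_{\R^d}\widehat{\one_D}\,\overline{\widehat{\one_L}}\,dG_\infty .
\end{equation}
The two conditions imply \eqref{limit} on $\D_s$ for every $d$, every $K$ and every $s\in[0,1)$.
\end{theorem}

For $d\ge3$, Case 2 covers all $s\in(0,1)$. The next result says when (R$_\alpha$) is enough by itself. Let $V_t:=C_t(B_1,B_1)$ and
\[
\alpha_1:=-1,\qquad\alpha_2:=-\tfrac13,\qquad\alpha_d:=0\quad(d\ge3).
\]

\begin{theorem}\label{perimeter}
{\rm(i)} If $A$ has asymptotic covariances on the class of all balls, then $V$ is regularly varying with index $d+\alpha$ for some $\alpha\in[-1,d]$. If $\alpha>-1$, then {\rm(R$_\alpha$)} holds.

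{\rm(ii)} Conversely, {\rm(R$_\alpha$)} implies \eqref{limit} in each of the following cases:
\begin{itemize}
\item[(a)] $D,L$ are balls and $\alpha>-1$;
\item[(b)] $D,L\in\D_1$ and $\alpha>d-2$;
\item[(c)] $D,L\in\D_1$, $K$ is radial and $\alpha>\alpha_d$.
\end{itemize}

{\rm(iii)} The thresholds in {\rm(b)} and {\rm(c)} are sharp. If $-1<\alpha\le d-2$, there are a field satisfying {\rm(R$_\alpha$)} and a set $D\in\D_1$ with
\[
\limsup_{t\to\infty}\frac{C_t(D,D)}{t^{2d}m_t}=\infty.
\]
If $-1<\alpha\le\alpha_d$, the field can be chosen with $K$ radial.
\end{theorem}

Parts (i) and (ii)(a) are close to the classical results for balls quoted above. The new content is (b), (c) and (iii).

We now return to the hypothesis of \cite{M}. Define
\[
\Sigma_\alpha(D,L):=\begin{cases}
\displaystyle\frac{\alpha}{\omega_{d-1}}\int_D\int_L|x-y|^{\alpha-d}dxdy,&0<\alpha\le d,\\[8pt]
\Vol(D\cap L),&\alpha=0,\\[2pt]
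\displaystyle\frac{|\alpha|}{2\omega_{d-1}}\iint\frac{(\one_D(x)-\one_D(y))(\one_L(x)-\one_L(y))}{|x-y|^{d-\alpha}}dxdy,&-1<\alpha<0.
\end{cases}
\]

\begin{theorem}\label{wthm}
Let $w$ be regularly varying with index $\alpha\in(-1,d]$. Then
\begin{equation}\label{mw}
t^dm_t\sim c_{d,\alpha}w_t,\qquad c_{d,\alpha}:=\frac{2^\alpha\,\Gamma(1+\alpha/2)}{(4\pi)^{d/2}\,\Gamma(1+(d-\alpha)/2)}.
\end{equation}
Suppose also that $K$ is radial, and that $s\in[0,1)$ satisfies either $s>1-\alpha$, or both $s>-\alpha$ and $s\ge(3-d)/2$. Then {\rm(R$_\alpha$)} and {\rm(U$_s$)} hold, and
\begin{equation}\label{wlimit}
\lim_{t\to\infty}\frac{C_t(D,L)}{t^dw_t}=\Sigma_\alpha(D,L)\qquad\text{for all }D,L\in\D_s.
\end{equation}
In particular, if $d\ge3$ and $\alpha>0$, then \eqref{wlimit} holds for \textbf{all compact sets}.
\end{theorem}

The remaining indices were left open in \cite[Remark 1]{M}. Let $v_{d-1}$ be the volume of the unit ball of $\R^{d-1}$, with $v_0=1$.

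\begin{theorem}\label{boundary}
Let $K$ be radial and let $w$ be regularly varying with index $\alpha\le-1$. Then $W_t:=\int_0^tw_udu$ is eventually positive and, for all $D,L\in\D_1$,
\[
\lim_{t\to\infty}\frac{C_t(D,L)}{t^{d-1}W_t}=\frac{v_{d-1}}{2\omega_{d-1}}\Big(\Per(D\cup L)+\Per(D\cap L)-\Per(D\setminus L)-\Per(L\setminus D)\Big).
\]
\end{theorem}

Limits of this form are known under other hypotheses \cite{SWY,KY,JS,ALMO}. We include Theorem \ref{boundary} to complete the range of $\alpha$.

\begin{remark}\textbf{(Comparison with \cite{M})}
Theorem 1 of \cite{M} is a special case of Theorems \ref{perimeter} and \ref{wthm}. For radial $K$ and $d\ge2$, every $s$ close enough to $1$ is admissible in Theorem \ref{wthm}, and $\D_1\subseteq\D_s$. For $d=1$, use \eqref{mw} and Theorem \ref{perimeter}(ii)(c). For concentric balls, $C_t$, $m_t$ and $w_t$ do not change when $G$ is averaged over rotations (compare \cite[Section 5]{M}), so we are back in the radial case.
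\end{remark}

\begin{remark}\textbf{(The conditions in terms of $K$)}
Consider the Gaussian means
\begin{equation}\label{gauss}
\widetilde w_t(\xi):=\int K(z)e^{-|z|^2/(4t^2)}e^{-i\xi\cdot z/t}dz=(4\pi)^{d/2}t^d\int e^{-|t\lambda-\xi|^2}G(d\lambda).
\end{equation}
By Karamata's theorem (Section \ref{secrv}), a radial $K$ satisfies (R$_\alpha$) exactly when $\widetilde w_t(0)$ is regularly varying with index $\alpha$. Under (R$_\alpha$) we have $\widetilde w_t(0)\asymp t^dm_t$, so (U$_s$) amounts to $\widetilde w_t(\xi)\le C(1+|\xi|)^s\widetilde w_t(0)$ for large $t$. In particular, (R$_\alpha$) implies (U$_0$) when $K\ge0$.
\end{remark}

\begin{remark}\textbf{(The last assertion of Theorem \ref{wthm} fails in the plane)}
Take $d=2$, $1/2<\alpha<1$ and $K(z)=(1+|z|^2)^{(\alpha-2)/2}+J_0(|z|)$. The second term contributes $O(t^{1/2})$ to $w_t$, so $w_t\sim ct^\alpha$. But $G$ dominates the uniform probability on the unit circle, so $G_t(B(te_1,1))\ge ct^{1-\alpha}$. By Theorem \ref{main}, there are no asymptotic covariances on $\D_0$.
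\end{remark}

\begin{remark}\textbf{(What is not settled)}
Let $K$ be radial and satisfy (R$_\alpha$) with $-1<\alpha\le\alpha_d$. Then (U$_s$) for some $s<1$ is sufficient for \eqref{limit} on $\D_1$. When $d\ge3$, (U$_1$) is necessary, by Proposition \ref{necessity}. We do not close this gap. We also give no characterization on $\D_s$, $0<s<1$, outside Case 2, nor at the index $\alpha=-1$.
\end{remark}

\subsection{Plan of the paper}
Section \ref{prelim} contains the analytic tools, including the test sets on which the necessity proofs rest. Theorems \ref{main} and \ref{perimeter} are proved in Section \ref{proofs}, and Theorems \ref{wthm} and \ref{boundary} in Section \ref{secw}. Section \ref{berry} deals with Berry's random wave model.

\section{Preliminaries for the proofs}\label{prelim}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Spectral representation}
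For a Radon measure $\nu$ on $\R^d$, write
\[
\langle D,L\rangle_\nu:=\int\widehat{\one_D}\,\overline{\widehat{\one_L}}\,d\nu,\qquad\|D\|_\nu^2:=\langle D,D\rangle_\nu.
\]
The quantity $\|D\|_\nu$ is invariant under translations of $D$. Given a normalization $r_t$, Fubini's theorem gives
\begin{equation}\label{nut}
\frac{C_t(D,L)}{r_t^2}=\langle D,L\rangle_{\nu_t},\qquad\nu_t(E):=\frac{t^{2d}}{r_t^2}\,G(E/t).
\end{equation}
The choice $r_t^2=t^{2d}m_t$ gives $\nu_t=G_t$.

Since $\cos1>1/2$, we have $\widehat{\one_{B_a}}\ge\Vol(B_a)/2$ on $B_{1/a}$. Hence
\begin{equation}\label{smallball}
\nu(B_{1/a})\le Ca^{-2d}\|B_a\|_\nu^2,\qquad a>0.
\end{equation}
Let $S_R:=\{\eta:R-1\le|\eta|\le R+1\}$. If $|\xi|=R\ge2$, the ball $B(\xi,1)$ lies in $S_R$ and meets each sphere about the origin within a cap of angular radius $C/R$. So, for rotation invariant $\nu$,
\begin{equation}\label{shell}
\nu(B(\xi,1))\le CR^{1-d}\nu(S_R).
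\end{equation}

We recall that $\widehat{\one_{B_1}}(\xi)=(2\pi/|\xi|)^{d/2}J_{d/2}(|\xi|)=O(|\xi|^{-(d+1)/2})$. We shall need a version of Beck's lower bound \cite{Beck}:
\begin{equation}\label{beck}
\limsup_{t\to\infty}t^{1-d}V_t>0.
\end{equation}
This is clear if $G(\{0\})>0$. Otherwise $t^{1-d}V_t=(2\pi)^d\int|\lambda|^{-d}\,tJ_{d/2}(t|\lambda|)^2G(d\lambda)$. The mean of $tJ_{d/2}(t|\lambda|)^2$ over $t\in[T,2T]$ tends to $1/(\pi|\lambda|)$ as $T\to\infty$, so \eqref{beck} follows from Fatou's lemma.

\subsection{Regularly varying functions}\label{secrv}
We use two results from \cite{BGT}.

\emph{Potter's bounds} \cite[Theorem 1.5.6 and Proposition 1.3.6]{BGT}. If $h$ is regularly varying with index $\rho$ and $\delta>0$, there is $X$ such that, for all $u,t\ge X$,
\[
h_u/h_t\le2\max\{(u/t)^{\rho-\delta},(u/t)^{\rho+\delta}\},\qquad h_t\ge t^{\rho-\delta}.
\]

\emph{Karamata's theorem} \cite[Theorem 1.7.1$'$]{BGT}, applied to the image of $G$ under $\lambda\mapsto|\lambda|^2$. For $\gamma\ge0$, the function $m_t$ is regularly varying with index $-\gamma$ if and only if $\int e^{-t^2|\lambda|^2}G(d\lambda)$ is, and then
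\[
\int e^{-t^2|\lambda|^2}G(d\lambda)\sim\Gamma(1+\gamma/2)\,m_t.
\]

\begin{lemma}\label{growth}
Let $h$ be regularly varying with index $\alpha-d\le0$, and let $m_t=O(h_t)$. For each $\delta>0$ there are $C,X$ such that $m_{t/R}/h_t\le CR^{d-\alpha+\delta}$ for all $R\ge1$ and $t\ge X$.
\end{lemma}

\begin{proof}
If $t/R\ge X$, use $m_{t/R}\le Ch_{t/R}$ and Potter's bounds. Otherwise
\[
m_{t/R}/h_t\le G(\R^d)\,t^{d-\alpha+\delta}\le G(\R^d)(XR)^{d-\alpha+\delta}.\qedhere
\]
\end{proof}

Taking $h=m$, we see that (R$_\alpha$) implies, for each $\delta>0$ and all large $t$,
\begin{equation}\label{Ggrowth}
G_t(B_R)\le CR^{d-\alpha+\delta},\qquad R\ge1.
\end{equation}
Together with \eqref{shell}, this gives:
\begin{equation}\label{auto}
\text{if $K$ is radial, then (R$_\alpha$) implies (U$_s$) for all $s\in[0,1]$ with $s>1-\alpha$.}
\end{equation}

\subsection{Fourier transforms of indicator functions}
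For $0<s<1$ we have the standard identity
\begin{equation}\label{riesz}
\int_{\R^d}\frac{1-\cos(\xi\cdot h)}{|h|^{d+s}}dh=\frac{\pi^{d/2}2^{1-s}\Gamma(1-s/2)}{s\,\Gamma((d+s)/2)}\,|\xi|^s.
\end{equation}
Also $2P_s(D)=\int\Vol(D\triangle(D+h))|h|^{-d-s}dh$. By Plancherel's theorem, $P_s(D)$ is therefore a constant multiple of $\int|\xi|^s|\widehat{\one_D}|^2d\xi$. Hence, for $s\in[0,1)$,
\begin{equation}\label{sobolev}
\int(1+|\xi|)^s|\widehat{\one_D}(\xi)|^2d\xi<\infty,\qquad D\in\D_s.
\end{equation}

\begin{lemma}\label{decay}
Let $D\in\D_1$. Then $P_s(D)\le C\Vol(D)^{1-s}\Per(D)^s$ for $s\in[0,1]$, with $C=C(d,s)$, and $|\widehat{\one_D}(\xi)|\le C\Per(D)/|\xi|$. If $d=2$, then for all $R>0$
\begin{equation}\label{ST}
\int_{S^1}|\widehat{\one_D}(R\theta)|^2d\theta\le C\Per(D)^{5/3}R^{-7/3}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Vol(D\triangle(D+h))\le\min\{2\Vol(D),|h|\Per(D)\}$; see \cite{Galerne}. Integrating against $|h|^{-d-s}$ gives the first bound. The Fourier transform of $\one_D-\one_{D+h}$ is $(1-e^{i\xi\cdot h})\widehat{\one_D}(\xi)$, and the choice $h=\pi\xi/|\xi|^2$ gives the second.

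In the plane, the Stein--Tomas theorem \cite[Chapter IX]{Stein} states that $\|\widehat f\|_{L^2(S^1)}\le C\|f\|_{L^{6/5}}$. By scaling,
\[
\int_{S^1}|\widehat f(R\theta)|^2d\theta\le CR^{-2/3}\|f\|_{L^{6/5}}^2.
\]
Apply this to $f_j=\one_D-\one_{D+e_j/R}$, $j=1,2$. We have $\|f_j\|_{L^{6/5}}^2\le(\Per(D)/R)^{5/3}$ and $\widehat{f_j}(R\theta)=(1-e^{i\theta_j})\widehat{\one_D}(R\theta)$. Since $\sum_j|1-e^{i\theta_j}|^2\ge c$ on $S^1$, summing over $j$ proves \eqref{ST}.
\end{proof}

\begin{lemma}\label{converge}
Let $\nu_t\to\nu$ vaguely as $t\to\infty$, possibly along a sequence; $\nu=0$ is allowed. Then $\langle D,L\rangle_{\nu_t}\to\langle D,L\rangle_\nu$, with an absolutely convergent limit, if one of the following holds for all large $t$, with constants independent of $t$.
\begin{itemize}
\item[(a)] $\nu_t(B_R)\le CR^\gamma$ for $R\ge1$, and $|\widehat{\one_D}(\xi)|^2+|\widehat{\one_L}(\xi)|^2\le C|\xi|^{-\beta}$ with $\beta>\gamma$. If the $\nu_t$ are rotation invariant, the last bound is needed only for the averages over spheres about the origin.
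\item[(b)] $\nu_t(B(\xi,1))\le C(1+|\xi|)^s$ for all $\xi$, and $D,L\in\D_s$, where $s\in[0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fourier transforms of indicators of compact sets are continuous. It is thus enough to show that $\int_{|\xi|>R}|\widehat{\one_D}|^2d\nu_t\to0$ as $R\to\infty$, uniformly in large $t$, and likewise for $L$. The same tail bound then holds for $\nu$ by lower semicontinuity.

In case (a), summing over dyadic shells bounds the tail by $CR^{\gamma-\beta}$.

In case (b) we use the Plancherel--P\'olya argument. Take $\chi\in C_c^\infty$ equal to $1$ on $D$. Then $\widehat{\one_D}=(2\pi)^{-d}\widehat\chi*\widehat{\one_D}$, so $|\widehat{\one_D}|^2\le C|\widehat\chi|*|\widehat{\one_D}|^2$ by Cauchy--Schwarz. For any measurable $\psi\ge0$,
\[
\int\psi\,d\nu_t=\frac1{\Vol(B_1)}\int d\zeta\int_{B(\zeta,1)}\psi\,d\nu_t.
\]
By the hypothesis and the rapid decay of $\widehat\chi$, it follows that
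\[
\int_{|\xi|>R}|\widehat{\one_D}|^2d\nu_t\le C\int|\widehat{\one_D}(\eta)|^2\Psi_R(\eta)d\eta,\qquad
\Psi_R(\eta):=\int_{|\zeta|>R-1}\frac{(1+|\zeta|)^s\,d\zeta}{(1+|\zeta-\eta|)^{d+2}}.
\]
Now $\Psi_R(\eta)\le C(1+|\eta|)^s$, and $\Psi_R\to0$ pointwise as $R\to\infty$. Dominated convergence and \eqref{sobolev} finish the proof.
\end{proof}

\subsection{Test sets}
The following sets are a version of Knapp's example in which a plane wave is replaced by a family of parallel slabs. Write $x=(x_1,x')\in\R\times\R^{d-1}$; if $d=1$, the conditions on $x'$ and $\eta'$ below are omitted. For $R\ge2$ and $a,b\ge1/R$, let
\[
E(R,a,b):=\{x:|x_1|\le a,\ {\rm dist}(Rx_1,2\pi\mathbb Z)\le\tfrac14,\ |x'|\le b\}\subseteq B_{a+b}.
\]

\begin{lemma}\label{knapp}
Let $E=E(R,a,b)$ and let $\nu$ be a finite measure. With constants depending only on $d$ and $s$:
\begin{itemize}
\item[(i)] $P_s(E)\le CR^sab^{d-1}$ for $s\in[0,1]$;
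\item[(ii)] $\|E\|_\nu^2\ge c\,a^2b^{2d-2}\nu(\Pi)$, where $\Pi=\{\eta:|\eta_1-R|\le\frac1{4a},\ |\eta'|\le\frac1{2b}\}$;
\item[(iii)] if $d\ge2$, $\nu$ is rotation invariant and $a\le\min\{\frac18,Rb^2\}$, then
\[
\|E\|_\nu^2\ge c\,a^2b^{d-1}R^{1-d}\nu(S_R).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Vol(E)\asymp ab^{d-1}$. The set $E$ is a union of at most $CaR$ slabs, each of perimeter at most $Cb^{d-1}$. So (i) follows from Lemma \ref{decay}.

For $x\in E$ and $\eta\in\Pi$, the number $\eta\cdot x=Rx_1+(\eta_1-R)x_1+\eta'\cdot x'$ is within $\frac14+\frac14+\frac12$ of $2\pi\mathbb Z$. Hence ${\rm Re}\,\widehat{\one_E}\ge\Vol(E)/2$ on $\Pi$, which gives (ii).

For (iii), let $|r-R|\le1$ and let $\theta\in S^{d-1}$ satisfy $\theta_1>0$ and $|\theta'|\le1/(4Rb)$. Then $r\le2R$, so $|r\theta'|\le1/(2b)$ and
\[
|r\theta_1-R|\le1+2R|\theta'|^2\le\frac1{8a}+\frac1{8Rb^2}\le\frac1{4a}.
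\]
Thus $r\theta\in\Pi$. These $\theta$ form a cap of measure at least $c(Rb)^{1-d}$, so $\nu(\Pi)\ge c(Rb)^{1-d}\nu(S_R)$. Now apply (ii).
\end{proof}

The next lemma is a uniform boundedness principle for compact sets, proved by the classical gliding hump argument.

\begin{lemma}\label{hump}
Let $s\in[0,1]$ and let $(\nu_n)$ be finite measures such that $N(D):=\sup_n\|D\|_{\nu_n}<\infty$ for every $D\in\D_s$. Then there are $\varepsilon>0$ and $M<\infty$ such that $N(E)\le M$ for every compact $E\subseteq B_\varepsilon$ with $P_s(E)\le\varepsilon$.
\end{lemma}

\begin{proof}
Suppose not. We choose $\varepsilon_k,E_k,n_k$ by induction on $k\ge1$. First take $\varepsilon_k\le2^{-k-2}$ so small that
\[
\Vol(B_{\varepsilon_k})\,\nu_{n_j}(\R^d)^{1/2}\le2^{-k}\qquad\text{for all }j<k.
\]
By our assumption and translation invariance, there are a compact set $E_k\subseteq B(2^{-k}e_1,\varepsilon_k)$ and an index $n_k$ with
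\[
P_s(E_k)\le\varepsilon_k,\qquad\|E_k\|_{\nu_{n_k}}\ge k+1+\sum_{j<k}N(E_j).
\]
The sets $E_k$ are disjoint, $D:=\{0\}\cup\bigcup_kE_k$ is compact, and $P_s(D)\le\sum_k\varepsilon_k<\infty$. Since $|\widehat{\one_{E_j}}|\le\Vol(E_j)$, we have $\|E_j\|_{\nu_{n_k}}\le2^{-j}$ for $j>k$. The triangle inequality gives $\|D\|_{\nu_{n_k}}\ge k$ for all $k$, which contradicts $N(D)<\infty$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{perimeter}}\label{proofs}

We begin with the necessity of the two conditions.

\begin{proposition}\label{necessity}
Let $s=0$, or let $K$ be radial and $0<s\le\min\{1,(d-1)/2\}$. Suppose that $\limsup_tC_t(D,D)/r_t^2<\infty$ for every $D\in\D_s$. Then the measures in \eqref{nut} satisfy
\begin{equation}\label{Unu}
\limsup_{t\to\infty}\ \sup_\xi\ (1+|\xi|)^{-s}\nu_t(B(\xi,1))<\infty.
\end{equation}
\end{proposition}

\begin{proof}
It is enough to bound the supremum along an arbitrary sequence $t_n\to\infty$. Lemma \ref{hump} applies to $(\nu_{t_n})$ and provides $\varepsilon$ and $M$. Fix $\kappa\in(0,1/8]$, small in terms of $\varepsilon$, $d$ and $s$, and put $R=|\xi|$. If $R\le\kappa^{-2}$, then $\nu_{t_n}(B(\xi,1))$ is bounded by \eqref{smallball} with $1/a=1+\kappa^{-2}$. Assume from now on that $R>\kappa^{-2}$.

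If $s=0$, choose orthonormal coordinates in which $\xi=Re_1$, and take $E=E(R,\kappa,\kappa)$. Then $E\subseteq B_\varepsilon$, $\Vol(E)\le\varepsilon$ and $B(\xi,1)\subseteq\Pi$. Lemma \ref{knapp}(ii) gives $c\kappa^{2d}\nu_{t_n}(B(\xi,1))\le M^2$.

If $s>0$, then $d\ge2$. Take $E=E(R,a,b)$ with
\[
a=\kappa^2,\qquad b=\kappa R^{-s/(d-1)}.
\]
Since $s\le(d-1)/2$, we have $b\ge\kappa R^{-1/2}$. Hence $a,b\ge1/R$ and $a\le Rb^2$. Moreover $E\subseteq B_{2\kappa}\subseteq B_\varepsilon$ and $P_s(E)\le C\kappa^{d+1}\le\varepsilon$. By Lemma \ref{knapp}(iii) and \eqref{shell},
\[
M^2\ge c\kappa^{d+3}R^{-s}R^{1-d}\nu_{t_n}(S_R)\ge c\kappa^{d+3}R^{-s}\nu_{t_n}(B(\xi,1)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{perimeter}{\rm(i)}]
The limit $v(a):=\lim_tV_{at}/r_t^2$ exists and is finite for all $a>0$. By Cauchy--Schwarz and translation invariance, $v(a_0)>0$ for some $a_0$. So $V$ is eventually positive, and $V_{at}/V_t\to p(a):=v(aa_0)/v(a_0)<\infty$. As $p(a)p(1/a)=1$, all these limits are positive. Since $V$ is continuous, it is regularly varying \cite[Theorem 1.4.1]{BGT}; call its index $d+\alpha$. The bound $V_t\le Ct^{2d}$ and \eqref{beck} give $\alpha\in[-1,d]$. Also $v(1)>0$, so we may take $r_t^2=V_t$.

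Let $\alpha>-1$ and fix $0<\delta<1+\alpha$. By \eqref{smallball}, $t^{2d}m_t/V_t=\nu_t(B_1)\le C$. Lemma \ref{growth} with $h_t=t^{-2d}V_t$ gives $\nu_t(B_R)\le CR^{d-\alpha+\delta}$ for $R\ge1$ and large $t$. Thus every sequence $t_n\to\infty$ has a subsequence along which $\nu_t$ converges vaguely. If $\nu$ is such a limit, Lemma \ref{converge}(a) with $\beta=d+1$ shows that
\[
\lim_{t\to\infty}C_t(D,L)/V_t=\langle D,L\rangle_\nu\qquad\text{for all balls }D,L.
\]
In particular $\nu\ne0$. Taking $D=B_a+x$ and $L=B_a$, we see that the Fourier transform of the finite measure $|\widehat{\one_{B_a}}|^2\nu$ does not depend on the subsequence. This determines $\nu$ on $B_{1/a}$ for every $a$. Hence $\nu_t\to\nu$ vaguely.

Letting $t\to\infty$ in the identity of measures $\nu_t(a\,\cdot)=a^{2d}(V_{t/a}/V_t)\,\nu_{t/a}$ gives $\nu(a\,\cdot)=a^{d-\alpha}\nu$. So $\nu(B_a)=a^{d-\alpha}\nu(B_1)$, we have $\nu(B_1)>0$, and spheres about the origin are $\nu$-null. Therefore
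\begin{equation}\label{mV}
t^{2d}m_t/V_t=\nu_t(B_1)\to\nu(B_1)>0,
\end{equation}
and $G_t=\nu_t/\nu_t(B_1)\to\nu/\nu(B_1)$. This is (R$_\alpha$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (R$_\alpha$) and (U$_s$), with any $K$ and any $s\in[0,1)$. Then \eqref{limit} follows from \eqref{nut} and Lemma \ref{converge}(b). The limit is positive for $D=L=B_1$, by \eqref{smallball}. Covering $B_a$ by $Ca^d$ unit balls gives $a^{d-\alpha}\le Ca^{d+s}$ for $a\ge1$, so $\alpha\ge-s$.

Conversely, assume that we are in Case 1 or Case 2 and that $A$ has asymptotic covariances on $\D_s$, with normalization $r_t$. Proposition \ref{necessity} gives \eqref{Unu}.

Suppose that the limits \eqref{problem} vanished for all balls. Then $\nu_t\to0$ vaguely by \eqref{smallball}, and Lemma \ref{converge}(b) would make them vanish on all of $\D_s$, which is excluded. So $A$ has asymptotic covariances on balls. By the preceding proof, $V$ is regularly varying with some index $d+\alpha$, and $r_t^2\sim cV_t$.

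Choose $\rho$ with $G(B_\rho)>0$ and cover $B_{\rho t}$ by $Ct^d$ unit balls. By \eqref{Unu}, for large $t$,
\[
t^{2d}r_t^{-2}G(B_\rho)=\nu_t(B_{\rho t})\le Ct^{d+s}.
\]
Hence $V_t\ge ct^{d-s}$ and $\alpha\ge-s>-1$. Theorem \ref{perimeter}(i) now gives (R$_\alpha$). Finally, $r_t^2\sim ct^{2d}m_t$ by \eqref{mV}, so \eqref{Unu} is (U$_s$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{perimeter}{\rm(ii)}]
By \eqref{Ggrowth}, Lemma \ref{converge}(a) applies to $G_t$ whenever $\beta>d-\alpha$. For balls we can take $\beta=d+1$, which proves (a). For sets of finite perimeter, Lemma \ref{decay} allows $\beta=2$. This proves (b), and also (c) for $d=1$.

For (c) with $d=2$, the estimate \eqref{ST} allows $\beta=7/3$, and $7/3>2-\alpha$ exactly when $\alpha>-1/3$. For (c) with $d\ge3$, we have $\alpha>0$, so \eqref{auto} gives (U$_s$) for some $s<1$. Theorem \ref{main} then applies on $\D_s\supseteq\D_1$.
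\end{proof}

\begin{proof}[Proof of Theorem \ref{perimeter}{\rm(iii)}]
Every finite, symmetric, compactly supported measure is the spectral measure of a smooth stationary Gaussian field, so it suffices to construct $G$.

Let $\gamma:=d-\alpha\ge2$. We use the sensitivity of cubes to spectral mass on the coordinate axes (compare \cite{AGL}). Let $G$ have density $\frac\gamma2|u|^{\gamma-1}$ on the segment $\{ue_1:|u|\le1\}$. For $t\ge1$, $G_t$ has the same density on $\{ue_1:|u|\le t\}$, so (R$_\alpha$) holds. For $D=[0,1]^d$,
\[
\|D\|_{G_t}^2=4\gamma\int_0^tu^{\gamma-3}\sin^2(u/2)\,du\to\infty.
\]

Now let $-1<\alpha\le\alpha_d$, so that $d\ge2$. Take $G=G^0+\sigma$, where $\sigma$ is the uniform probability on $S^{d-1}$ and $G^0$ is the rotation invariant measure on $B_{1/2}$ with $G^0(B_u)=u^{d-\alpha}/\log(1/u)$ for $0<u\le1/2$. Then $m_t=t^{\alpha-d}/\log t$ for $t\ge2$, and (R$_\alpha$) holds. Suppose that $\limsup_t\|D\|_{G_t}<\infty$ for every $D\in\D_1$.

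If $d\ge3$, Proposition \ref{necessity} gives (U$_1$). But $G_t(B(te_1,1))\ge ct^{1-d}/m_t=ct^{1-\alpha}\log t$, which contradicts (U$_1$) because $\alpha\le0$.

If $d=2$, apply Lemma \ref{hump} with $s=1$ to $(G_n)_{n\ge2}$. For small fixed $\kappa$ and large $n$, let
\[
E_n=E(n,\kappa^2n^{-1/3},\kappa n^{-2/3}).
\]
Then $E_n\subseteq B_\varepsilon$, $\Per(E_n)\le C\kappa^3\le\varepsilon$, and the hypotheses of Lemma \ref{knapp}(iii) hold. Since $G_n(S_n)\ge1/m_n$,
\[
M^2\ge\|E_n\|_{G_n}^2\ge c\kappa^5n^{-7/3}/m_n=c\kappa^5n^{-1/3-\alpha}\log n.
\]
The right side is unbounded because $\alpha\le-1/3$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{wthm} and \ref{boundary}}\label{secw}

\begin{proof}[Proof of Theorem \ref{wthm}]
For each $\delta>0$ there are $C,X$ such that
\begin{equation}\label{wpotter}
|w_{tl}|/w_t\le C\max\{l^{\alpha-\delta},l^{\alpha+\delta}\},\qquad l>0,\ t\ge X.
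\end{equation}
For $tl\ge X$ this is Potter's bound. For $tl<X$ it follows from $|w_{tl}|\le C(tl)^d\le C(tl)^{\alpha-\delta}$ and $w_t\ge t^{\alpha-\delta}$.

Let $j(u):=\omega_{d-1}^{-1}\int_{S^{d-1}}e^{iu\theta_1}d\theta$. Standard Bessel estimates give $|j(u)|+|j'(u)|\le C(1+u)^{-(d-1)/2}$ for $u\ge0$. If $\xi=0$, or if $K$ is radial, then polar coordinates and an integration by parts in \eqref{gauss} give
\begin{equation}\label{parts}
\widetilde w_t(\xi)=-\int_0^\infty w_{tl}\,\frac{d}{dl}\Big(e^{-l^2/4}j(|\xi|l)\Big)dl.
\end{equation}
For $\xi=0$, dominated convergence and \eqref{wpotter} yield
\[
\frac{\widetilde w_t(0)}{w_t}\to\frac12\int_0^\infty l^{\alpha+1}e^{-l^2/4}dl=2^\alpha\Gamma(1+\alpha/2).
\]
Now \eqref{mw} follows from \eqref{gauss} and Karamata's theorem.

Let $K$ be radial. Then \eqref{mw} gives (R$_\alpha$). If $s>1-\alpha$, then (U$_s$) holds by \eqref{auto}. Suppose instead that $s>-\alpha$ and $s\ge(3-d)/2$. Then $0<1-s\le(d-1)/2$, so for $R=|\xi|\ge1$
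\[
\Big|\frac{d}{dl}\Big(e^{-l^2/4}j(Rl)\Big)\Big|\le\frac{CR\,e^{-l^2/8}}{(1+Rl)^{(d-1)/2}}\le CR^sl^{s-1}e^{-l^2/8}.
\]
Take $\delta<\alpha+s$. By \eqref{gauss} and the positivity of $G$, followed by \eqref{mw}, \eqref{parts} and \eqref{wpotter}, we get for large $t$
\[
G_t(B(\xi,1))\le C\,\frac{\widetilde w_t(\xi)}{t^dm_t}\le CR^s\int_0^\infty\max\{l^{\alpha-\delta},l^{\alpha+\delta}\}\,l^{s-1}e^{-l^2/8}dl\le CR^s.
\]
The range $|\xi|\le1$ is covered by \eqref{Ggrowth}. So (U$_s$) holds.

Theorem \ref{main} and \eqref{mw} now give $C_t(D,L)/(t^dw_t)\to c_{d,\alpha}\langle D,L\rangle_{G_\infty}$, with $G_\infty$ as in \eqref{Ginf}. It remains to note that
\begin{equation}\label{ident}
c_{d,\alpha}\langle D,L\rangle_{G_\infty}=\Sigma_\alpha(D,L).
\end{equation}
For $\alpha=d$ this is the identity $c_{d,d}=d/\omega_{d-1}$. For $\alpha=0$ it is Plancherel's theorem, and for $\alpha<0$ it is Plancherel's theorem combined with \eqref{riesz}. For $0<\alpha<d$ it holds because the Fourier transform of $|x|^{\alpha-d}$ is $\pi^{d/2}2^\alpha\Gamma(\alpha/2)\Gamma((d-\alpha)/2)^{-1}|\xi|^{-\alpha}$.
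\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Write $Q(E)=C_t(E,E)$. By bilinearity,
\[
2C_t(D,L)=Q(D\cup L)+Q(D\cap L)-Q(D\setminus L)-Q(L\setminus D).
\]
So it suffices to show that $Q(E)/(t^{d-1}W_t)\to p:=v_{d-1}\Per(E)/\omega_{d-1}$ for every bounded Borel set $E$ of finite perimeter.

We start from the covariogram formula of \cite[Section 3]{M}. Let $\bar g(l)$ be the mean of $\Vol(E\cap(E+l\theta))$ over $\theta\in S^{d-1}$. It is Lipschitz and vanishes for $l>\Delta:={\rm diam}(E)$. With $\phi=-\bar g'$,
\[
Q(E)=t^d\int_0^\infty\bar g(u/t)\,dw_u=t^{d-1}\int_0^{\Delta t}\phi(u/t)\,w_u\,du.
\]

Next we slice $E$; see \cite[Section 3.11]{AFP} and \cite{Galerne}. For each $\theta$ and almost every $y\in\theta^\perp$, the set $E\cap(y+\R\theta)$ agrees, up to a null set, with a union of $N(\theta,y)<\infty$ disjoint closed intervals of positive length. Moreover
\[
\int_{S^{d-1}}\int_{\theta^\perp}N\,dyd\theta=v_{d-1}\Per(E).
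\]
The covariogram of such a slice is $N$-Lipschitz. It has slope $-N$ on $(0,\tau)$, where $\tau(\theta,y)>0$ is the least length of an interval or a gap. By Fubini's theorem, for almost every $l>0$,
\[
|\phi(l)-p|\le\eta(l):=\frac2{\omega_{d-1}}\int_{S^{d-1}}\int_{\theta^\perp}N\,\one_{\{\tau\le l\}}\,dyd\theta,
\]
and $\eta(l)\downarrow0$ as $l\downarrow0$.

If $w\in L^1(\R_+)$, dominated convergence gives $t^{1-d}Q(E)\to pW_\infty$. Taking $E=B_1$ and using \eqref{beck}, we find $W_\infty>0$, which settles this case.

Otherwise $\alpha=-1$ and $W_t\to\infty$. Then $W$ is slowly varying \cite[Proposition 1.5.9a]{BGT}, and $\int_0^t|w_u|du\sim W_t$ because $w$ is eventually positive. For small fixed $\varepsilon$ and large $t$,
\[
|t^{1-d}Q(E)-pW_{\varepsilon t}|\le\eta(\varepsilon)\int_0^{\varepsilon t}|w_u|du+\|\phi\|_\infty(W_{\Delta t}-W_{\varepsilon t}).
\]
Divide by $W_t$, let $t\to\infty$, and then let $\varepsilon\to0$.
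\end{proof}

\section{Non-linear functionals of Berry's random wave model}\label{berry}

Let $F$ be the centered Gaussian field on $\R^2$ with covariance $J_0(|x-y|)$. Its spectral measure is the uniform probability $\sigma$ on $S^1$. Take $A_x=\varphi(F_x)$, where $\varphi=\sum_qa_qH_q$ is square integrable for the standard Gaussian measure and $a_q\ne0$ for some $q\ge2$. Then
\[
K(z)=\sum_{q\ge1}q!a_q^2J_0(|z|)^q,\qquad G=\sum_{q\ge1}q!a_q^2\sigma^{*q}.
\]
Let $w^*$ be the integral covariance function of $A-a_1F$. By \cite[Section 4.3]{M}, which relies on \cite{GMT}, there is $c>0$ such that
\[
w_t^*\sim ct\ \text{ if }a_2\ne0,\qquad w_t^*\sim c\log t\ \text{ if }a_2=0\ne a_4,\qquad w_t^*\to c\ \text{ if }a_2=a_4=0.
\]
Put $\alpha=1$ if $a_2\ne0$, and $\alpha=0$ otherwise.

When $a_2=0\ne a_1$, as for the defect $\varphi={\rm sign}$, the function $w$ is not regularly varying. This case is handled in \cite{M} under the extra assumption $\widehat{\one_D}(\xi)=o(|\xi|^{-1})$, which fails for rectangles. Grotto \cite{Grotto} has since proved a central limit theorem for the defect on balls. For the covariances we obtain the following.

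\begin{proposition}\label{berryprop}
{\rm(i)} $C_t(D,L)/(t^2w_t^*)\to\Sigma_\alpha(D,L)$ for all $D,L\in\D_1$.

{\rm(ii)} $A$ has asymptotic covariances on the class of all compact sets if and only if at least one of the following holds:
\[
a_2\ne0;\qquad a_1=0\ne a_4;\qquad a_1=a_3=0.
\]
In that case {\rm(i)} holds for all compact $D,L$.
\end{proposition}

\begin{proof}
The term $a_1^2\sigma$ does not affect $m_t$ for $t>1$. So \eqref{mw}, applied to $A-a_1F$, gives $t^2m_t\sim c_{2,\alpha}w_t^*$, and $A$ satisfies (R$_\alpha$). Since $\alpha>-1/3$, part (i) follows from Theorem \ref{perimeter}(ii)(c) and \eqref{ident}.

By Theorem \ref{main}, it remains to decide when (U$_0$) holds. If $a_2\ne0$, then $m_u\le C/u$ for all $u>0$ and $m_t\ge c/t$ for large $t$. Hence $G_t(B_R)\le CR$, and (U$_0$) follows from \eqref{shell}.

Let $a_2=0$. Then $m_t\asymp t^{-2}\log t$ if $a_4\ne0$, and $m_t\asymp t^{-2}$ otherwise. For a measure $\mu$, put $M_t(\mu)=\sup_\lambda\mu(B(\lambda,1/t))$; condition (U$_0$) reads $M_t(G)=O(m_t)$. Clearly $M_t(\sigma)\asymp t^{-1}$. By \cite{BSWZ}, the density of $\sigma^{*3}$ at a point of modulus $r<3$ is
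\[
\frac{\sqrt3}{\pi^2(3+r^2)}\ {}_2F_1\Big(\frac13,\frac23;1;1-\frac{27(1-r^2)^2}{(3+r^2)^3}\Big)\asymp1+\big|\log|1-r|\big|.
\]
So $M_t(\sigma^{*3})\asymp t^{-2}\log t$. Finally, \eqref{gauss} and the bound $|J_0(r)|\le\min\{1,Cr^{-1/2}\}$ give
\[
M_t(\sigma^{*4})=O(t^{-2}\log t),\qquad M_t\Big(\sum_{q\ge5}q!a_q^2\sigma^{*q}\Big)=O(t^{-2}).
\]
Hence (U$_0$) holds exactly when $a_1=0$ and either $a_4\ne0$ or $a_3=0$.
\end{proof}

For example, take $\varphi=H_3$. Then $w_t$ has a positive limit, and the variance is of order $t^2$ on every set of finite perimeter and positive volume. Nevertheless, by Proposition \ref{necessity}, there is a compact set $D$ for which $t^{-2}\,{\rm Var}\int_{tD}H_3(F_x)dx$ is unbounded as $t\to\infty$.

\end{document}
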